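\documentclass{amsart}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sSet}{\operatorname{sSet}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\hPhi}{\widehat{\Phi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{De Rham chains by integration over cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

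\begin{abstract}
 We give a short proof of Strickland's theorem that the de Rham chain
 complex of a simplicial set is a colimit of desuspended normalised
 chain complexes.  The comparison map is integration over a cube, and
 one calculation on a simplex shows that it is an isomorphism.  The
 functoriality, homology and monoidal structure of de Rham chains
 follow from the same calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In this paper we give a short proof of Strickland's isomorphism
\[ \Phi_*(X)\cong\colim_A\Hom(\tH_*(S^A),\tN_*(S^A\wedge X_+)), \]
and of the other main theorems of~\cite{St} about the de Rham chain
complex $\Phi_*(X)$ of a simplicial set $X$.

The background is as follows.  Sullivan's polynomial forms~\cite{Su}
give a strictly commutative model for rational cochains.  Their full
linear dual is inconveniently large, and $\Phi$ is built from a
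smaller class of functionals, namely integrals against polynomial
forms on the faces of a simplex.  Similar complexes appear in finite
element theory~\cite{Li}.  The colimit, which runs over finite sets
and injections, comes from stable homotopy theory.  It is the value on
$\Sigma^\infty X_+$ of a functor of symmetric spectra due to Schwede
and Strickland, announced in~\cite{St}.  Colimits of this kind occur
in Shipley's work on $H\Z$-algebras~\cite{Sh}, and Richter and
Sagave~\cite{RS} use the same indexing category to construct an
integral analogue of Sullivan's cochains.

The only earlier proof that we know is the one in~\cite{St}.  It first
develops $\Phi$ through explicit formulae.  A combinatorial identity
gives functoriality, a spectral sequence gives the homology of a
simplex, and a case analysis of shuffles shows that the product is a
chain map.  The comparison with the colimit then needs a second case
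analysis, for the signs, and the construction of an inverse.

We will work in the opposite order, starting from the colimit, whose
homology and product are easy to understand.  A chain $c$ on
$S^A\wedge X_+$ gives a functional
\[ \omega\longmapsto\int_c\omega\wedge v \]
on the forms on $X$, where $v$ is the volume form of the cube
$[0,1]^A$.  The theorems of Stokes and Fubini say that this
construction respects differentials and products.  When $X$ is a
simplex, a simplex $c$ gives either zero or a monomial form on a face
of $X$.  The key point is that for fixed $A$ the monomials that occur
are linearly independent, because they are homogeneous.  This
identifies the colimit with $\Phi$, which inherits all of its
structure.  None of the five steps listed above is needed.

We use no results from~\cite{St}, but we do borrow ideas from it.  The
product on the colimit, the labelling of simplices by monomials, and
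the transposition argument in Proposition~\ref{prop-simplex} are taken
from Section~6 there.  Lemma~\ref{lem-inj} is a variant of the
positivity argument in Section~3 there.  Integration along the fibre
is classical; simplicial versions are studied in~\cite{DL,Ka}.  The
use of coinvariants in Section~\ref{sec-colim} is a standard rational
device; compare~\cite[Example~5.7]{Sc}.

Appendices~\ref{apx-chains} and~\ref{apx-int} state the textbook facts
about simplicial chains and integrals on which we rely.

\section{De Rham chains}\label{sec-de-rham}

Fix a field $\K\supseteq\Q$, to be used as coefficients for homology
and for the normalised chain complex $N_*$.  For a nonempty finite set
$I$, let $\Omega_I^*$ be the de Rham complex of the $\K$-algebra
\[ P_I=\K[t_i\mid i\in I]\big/\big(1-\textstyle\sum_it_i\big). \]
A map $\sigma\colon I\to I'$ induces
$\sigma^*\colon\Omega^*_{I'}\to\Omega^*_I$, with
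$\sigma^*t_j=\sum_{\sigma(i)=j}t_i$.  The forms on a simplicial set
$X$ are $\Omega^k(X)=\sSet(X,\Omega^k_{[\bullet]})$, where
$[n]=\{0,\dotsc,n\}$.  We write
\[ \hPhi_{I,k}=\Hom_\K(\Omega^k_I,\K),\qquad
   \hPhi_k(X)=\Hom_\K(\Omega^k(X),\K),\qquad
   (\partial T)(\omega)=T(d\omega). \]
These are chain complexes, covariant in $I$ and $X$, and
$\hPhi_*(\Delta^n)=\hPhi_{[n],*}$.

For $\nu\colon J\to\N$, put $t^\nu=\prod_jt_j^{\nu_j}$,
$\nu!=\prod_j\nu_j!$ and $|\nu|=\sum_j\nu_j$.  By~\eqref{eq-dirichlet},
there is a linear map $\int_J\colon P_J\to\K$ with
$\int_Jt^\nu=\nu!/(|J|-1+|\nu|)!$.

\begin{definition}\label{defn-Phi}
 Put
 \[ \Theta_{J,k}=\Hom_{P_J}(\Omega^k_J,P_J),\qquad
    \Phi_{I,k}=\bigoplus_{\emptyset\neq J\subseteq I}\Theta_{J,k}, \]
 and let $i_J$ be the inclusion of the summand indexed by $J$.  Define
 $\xi\colon\Phi_{I,k}\to\hPhi_{I,k}$ by
 $\xi(i_J\alpha)(\omega)=\int_J\alpha(\omega|_J)$.
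\end{definition}

\begin{remark}\label{rem-sign}
 In~\cite{St} the differential on $\hPhi$ has an extra factor $(-1)^k$
 in degree $k$.  Multiplication by $(-1)^{k(k+1)/2}$ in degree $k$ is
 a natural isomorphism between the two versions that preserves every
 graded subspace, so the choice does not affect the theorems below.
\end{remark}

We can now state the results, which are Theorems~2.7, 2.9 and~2.10
of~\cite{St}.  Their proofs are completed in Section~\ref{sec-sset}.

\begin{theorem}\label{thm-simplex}
 \begin{itemize}
  \item[(a)] The map $\xi$ embeds $\Phi_{I,*}$ as a subcomplex of
   $\hPhi_{I,*}$.
  \item[(b)] Every map $\sigma\colon I\to I'$ of nonempty finite sets
   carries $\Phi_{I,*}$ into $\Phi_{I',*}$ by a quasiisomorphism.  In
   particular, $\Phi_{I,*}$ is a covariant functor of $I$.
  \item[(c)] If $I$ has one element then $\Phi_{I,*}$ is $\K$, placed
   in degree zero.
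 \end{itemize}
\end{theorem}

\begin{definition}
 The complex of \emph{de Rham chains} on a simplicial set $X$ is the
 coend $\Phi_*(X)=\int^{[n]}\K\{X_n\}\otimes\Phi_{[n],*}$.
\end{definition}

\begin{theorem}\label{thm-sset}
 The functor $\Phi$ from simplicial sets to chain complexes is lax
 symmetric monoidal, and there are natural $\K$-linear isomorphisms
 \[ H_*\Phi_*(X)\cong H_*(X;\K),\qquad
    \Phi_d(X)\cong\bigoplus_kN_k(X)\otimes\Theta_{[k],d}. \]
\end{theorem}

\begin{theorem}\label{thm-colim}
 Naturally in $X$, we have an isomorphism of chain complexes
 \[ \Phi_*(X)\cong\colim_A\Hom(\tH_*(S^A),\tN_*(S^A\wedge X_+)). \]
 The colimit is over finite sets and injections, with the structure
 maps of Definition~\ref{defn-U}.
\end{theorem}

Every object in these theorems other than $\hPhi$ is obtained from its
rational version by extension of scalars.  Moreover, the natural chain
map $\K\otimes\hPhi^{\Q}_{I,*}\to\hPhi^{\K}_{I,*}$ is injective.  It
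is therefore enough to treat $\K=\Q$, and we do so from now on.

\section{The colimit}\label{sec-colim}

Let $A$ be a set with $m$ elements.  Put $BA=(\Delta^1)^A$, and let
$\partial BA$ consist of the simplices that have at least one constant
coordinate.  Then $S^A=BA/\partial BA$ is a smash product of $m$
circles, and
\[ \tN_*(S^A\wedge X_+)=N_*(BA\times X)/N_*(\partial BA\times X). \]
Put $L_A=\tH_*(S^A)$.  As $\tN_*(S^A)$ vanishes above degree $m$, the
Eilenberg--Zilber theorem identifies $L_A$ with the line in
$\tN_m(S^A)$ spanned by the shuffle product of the $m$ fundamental
cycles of the circles.  Thus permutations of $A$ act on $L_A$ by their
signs, the shuffle product gives $L_A\otimes L_B\cong L_{A\amalg B}$,
and the inclusion $\eta_A\colon L_A\to\tN_*(S^A)$ is a
quasiisomorphism.

\begin{definition}\label{defn-U}
 Put $U_k(A,X)=\Hom(L_A,\tN_{m+k}(S^A\wedge X_+))$, with differential
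 $u\mapsto\partial\circ u$.  Define a product
 $U_*(A,X)\otimes U_*(B,Y)\to U_*(A\amalg B,X\times Y)$ by
 \[ (u\cdot u')(h\times h')=(-1)^{m|u'|}\,u(h)\times u'(h')
    \qquad(h\in L_A,\ h'\in L_B), \]
 where we identify $S^A\wedge X_+\wedge S^B\wedge Y_+$ with
 $S^{A\amalg B}\wedge(X\times Y)_+$.  A bijection of finite sets acts
 on $U_*(-,X)$ by transport of structure.  An inclusion
 $A\subseteq A\amalg Z$ acts by $u\mapsto u\cdot\eta_Z$, where $\eta_Z$
 is viewed as a cycle in $U_0(Z,\pt)$.  We write
 $U_*(X)=\colim_AU_*(A,X)$.
\end{definition}

The product is the tensor product of homomorphisms followed by the
shuffle product.  It is therefore a chain map, natural in $X$ and $Y$
and for bijections of $A$ and $B$, and it is associative and graded
symmetric, with unit $\eta_\emptyset$.  Since
$\eta_Z\cdot\eta_{Z'}=\eta_{Z\amalg Z'}$, the rules above do define a
functor on finite sets and injections.

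\begin{lemma}\label{lem-U}
 The functor $U$ is lax symmetric monoidal and preserves colimits.
\end{lemma}
\begin{proof}
 Associativity and symmetry give
 $(u\cdot\eta_Z)\cdot u'=(u\cdot u')\cdot\eta_Z=u\cdot(u'\cdot\eta_Z)$.
 The product is thus natural for injections in both variables, so it
 passes to the colimit along with its unit, associativity and
 symmetry.  Each $U_*(A,-)$ is a shift of
 $X\mapsto\tN_*(S^A\wedge X_+)$ and so preserves colimits.  Hence so
 does $U$.
\end{proof}

Let $V_m(X)$ be the complex of coinvariants of $U_*(\{1,\dotsc,m\},X)$
under the symmetric group $\Sigma_m$.  Two injections with the same
source and target differ by a permutation of the target, so they
induce the same map on coinvariants.  It follows that
\begin{equation}\label{eq-sequence}
 U_*(X)=\colim\big(V_0(X)\to V_1(X)\to V_2(X)\to\dotsb\big),
 \qquad V_0(X)=N_*(X).
\end{equation}

\begin{proposition}\label{prop-homology}
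 The natural map $N_*(X)\to U_*(X)$ is a quasiisomorphism.
\end{proposition}
\begin{proof}
 The map $N_*(X)=U_*(\emptyset,X)\to U_*(A,X)$ is obtained by applying
 $\Hom(L_A,-)$ to the quasiisomorphisms
 \[ L_A\otimes N_*(X)\xrightarrow{\eta_A\otimes1}
    \tN_*(S^A)\otimes N_*(X)\xrightarrow{\times}\tN_*(S^A\wedge X_+). \]
 It is equivariant for permutations of $A$, which act trivially on its
 source.  Rational coinvariants of a finite group are exact, so each
 map $N_*(X)\to V_m(X)$ is a quasiisomorphism.  The claim follows
 from~\eqref{eq-sequence}, as sequential colimits are exact.
\end{proof}

\section{The integration map}\label{sec-int}

For $a\in A$, let $y_a\in\Omega^0(BA)$ be the pullback of
$t_1\in\Omega^0(\Delta^1)$ along the $a$th projection.  The form
$\bigwedge_ady_a$ is closed and vanishes on $\partial BA$.
By~\eqref{eq-fubini}, its integral over the shuffle product of the
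fundamental cycles is $\pm1$.  We suppress pullbacks along projections
from the notation.

\begin{definition}\label{defn-phi}
 Choose $h\in L_A$ and a rational multiple $v$ of $\bigwedge_ady_a$
 with $\int_hv=1$.  Define $\phi\colon U_k(A,X)\to\hPhi_k(X)$ by
 \[ \phi(u)(\omega)=\int_{u(h)}\omega\wedge v. \]
\end{definition}

The integral makes sense because $\omega\wedge v$ vanishes on
$\partial BA\times X$.  It does not depend on the choice of $(h,v)$,
so $\phi$ is invariant under bijections of $A$.  It is also clearly
natural in $X$.

\begin{proposition}\label{prop-phi}
 The maps $\phi$ induce a natural chain map
 $\phi\colon U_*(X)\to\hPhi_*(X)$.  For forms $\omega$ on $X$ and
 $\omega'$ on $Y$ we have
 \begin{equation}\label{eq-product}
  \phi(u\cdot u')(\omega\wedge\omega')=
   \phi(u)(\omega)\,\phi(u')(\omega'),
 \end{equation}
 where a functional is taken to be zero on forms of the wrong degree.
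\end{proposition}
\begin{proof}
 As $dv=0$, Stokes's formula~\eqref{eq-stokes} gives
 \[ \phi(\partial u)(\omega)=\int_{u(h)}d(\omega\wedge v)
     =\phi(u)(d\omega). \]
 Next, let $(h,v)$ and $(h',v')$ be the chosen pairs for $A$ and $B$.
 By~\eqref{eq-fubini} we may use $(h\times h',v\wedge v')$ for
 $A\amalg B$, and then
 \[ \phi(u\cdot u')(\omega\wedge\omega')
    =(-1)^{m|u'|}\int_{u(h)\times u'(h')}
       \omega\wedge\omega'\wedge v\wedge v'
    =(-1)^{m(|u'|+|\omega'|)}\phi(u)(\omega)\,\phi(u')(\omega'). \]
 The last factor is zero unless $|\omega'|=|u'|$, so this
 is~\eqref{eq-product}.  Taking $u'=\eta_Z$ and $\omega'=1$ gives
 $\phi(u\cdot\eta_Z)=\phi(u)$, so $\phi$ passes to the colimit.
\end{proof}

\section{De Rham chains on a simplex}\label{sec-simplex}

On the real $p$-simplex we use the coordinates $s_i=t_i+\dotsb+t_p$.
These identify it with the region
\[ 1=s_0\geq s_1\geq\dotsb\geq s_p\geq s_{p+1}=0, \]
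oriented by $ds_1\wedge\dotsb\wedge ds_p$.  The products
$ds_E=\bigwedge_{i\in E}ds_i$, for $E\subseteq\{1,\dotsc,p\}$, form a
basis of $\Omega^*_{[p]}$ over $P_{[p]}$.  If $J\subseteq[n]$ has
$p+1$ elements, we identify it with $[p]$ in order and use the same
notation on the face $\Delta_J$.

The wedge product is a perfect pairing of $\Omega_J^k$ with
$\Omega_J^{p-k}$, with values in
$\Omega_J^p=P_J\,ds_1\wedge\dotsb\wedge ds_p$.  It identifies
$\Theta_{J,k}$ with $\Omega_J^{p-k}$, and $\xi$ then sends
$\beta\in\Omega^{p-k}_J$ to the functional
\[ [J,\beta]\colon\omega\longmapsto\int_{\Delta_J}\omega\wedge\beta. \]

\begin{lemma}\label{lem-inj}
 Consider a finite simplicial complex in $\R^N$.  Suppose that each
 simplex $\tau$ is oriented and carries a polynomial form $\beta_\tau$
 of degree $\dim\tau-k$.  If
 $\sum_\tau\int_\tau\omega\wedge\beta_\tau=0$ for every $k$-form
 $\omega$ on $\R^N$ with rational polynomial coefficients, then every
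 $\beta_\tau$ is zero.  In particular, $\xi$ is injective.
\end{lemma}
\begin{proof}
 By Weierstrass approximation, the sum vanishes for all continuous
 $k$-forms $\omega$.  Suppose that some $\beta_\tau$ is nonzero, and
 take such a $\tau$ of largest dimension.  Choose an interior point
 $q$ of $\tau$ and a constant form $\omega_0$ with
 $\omega_0\wedge\beta_\tau$ positive at $q$.  No other simplex carrying
 a nonzero form contains $q$.  If $g\geq0$ is continuous, with $g(q)=1$
 and sufficiently small support, then the sum for $\omega=g\omega_0$
 is positive.  This is a contradiction.
\end{proof}

The following calculation is the main step of the proof.

\begin{proposition}\label{prop-simplex}
 The map $\phi\colon U_*(\Delta^n)\to\hPhi_{[n],*}$ is injective, and
 its image is $\xi(\Phi_{[n],*})$.
\end{proposition}
\begin{proof}
 Take $A=\{1,\dotsc,m\}$, with $v=dy_1\wedge\dotsb\wedge dy_m$ and the
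 corresponding generator $h\in L_A$.  The space $U_*(A,\Delta^n)$ has
 a basis of maps $u_z\colon h\mapsto z$, where $z$ runs over the
 nondegenerate simplices of $BA\times\Delta^n$ outside
 $\partial BA\times\Delta^n$.  A permutation $\pi$ of $A$ sends $u_z$
 to $\sgn(\pi)u_{\pi z}$.

 Say that a map defined on $[d]$ \emph{jumps} at $j\in\{1,\dotsc,d\}$
 if its values at $j-1$ and $j$ differ.  A $d$-simplex $z$ as above
 consists of a nondecreasing map $x\colon[d]\to[n]$ and, for each
 $a\in A$, a nondecreasing surjection $[d]\to[1]$.  The latter is
 determined by its unique jump $f(a)$, and $z^*y_a=s_{f(a)}$.  Let $J$
 be the image of $x$, identified with $[p]$, and let $j_1<\dotsb<j_p$
 be the jumps of $x$.  Nondegeneracy of $z$ means that
 \begin{equation}\label{eq-cover}
  \{1,\dotsc,d\}=\{j_1,\dotsc,j_p\}\cup f(A).
 \end{equation}

 If $f$ is not injective then some transposition fixes $z$, so
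 $u_z=-u_z=0$ in $V_m(\Delta^n)$.  If $f$ is injective, put
 \[ \nu_i=|x^{-1}(i)|-1\quad(0\leq i\leq p),\qquad
    E=\{i\in\{1,\dotsc,p\}\mid j_i\in f(A)\}. \]
 Then $d=p+|\nu|$, and~\eqref{eq-cover} gives $|\nu|+|E|=m$.  Every
 triple $(J,\nu,E)$ with $|\nu|+|E|=m$ arises in this way.  It
 determines $x$ and, by~\eqref{eq-cover}, the set $f(A)$, so it
 determines $z$ up to a permutation of $A$.  Thus $V_m(\Delta^n)$ is
 spanned by one class $u_z$ for each such triple.

 We now evaluate
 \[ \phi(u_z)(\omega)=\int_{\Delta^d}x^*\omega\wedge
     ds_{f(1)}\wedge\dotsb\wedge ds_{f(m)}. \]
 The coordinate $s_i$ on $\Delta_J$ pulls back to $s_{j_i}$.
 By~\eqref{eq-cover}, the integrand is therefore
 $\pm x^*(\omega\wedge ds_E)$ times the product of the $ds_j$ for
 $j\notin\{j_1,\dotsc,j_p\}$, with a sign independent of $\omega$.  We
 integrate over these other coordinates first.  Above a point of
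 $\Delta_J$, they fall into $p+1$ groups.  The $i$th group is a
 decreasing sequence of $\nu_i$ numbers in the interval
 $[s_{i+1},s_i]$, which has length $t_i$, so it contributes the volume
 $t_i^{\nu_i}/\nu_i!$.  Hence
 \begin{equation}\label{eq-monomial}
  \phi(u_z)=\pm\frac{1}{\nu!}\,[J,\,t^\nu ds_E].
 \end{equation}

 For fixed $m$, the functionals~\eqref{eq-monomial} are linearly
 independent.  Indeed, Lemma~\ref{lem-inj} lets us treat each $J$
 separately, and the $ds_E$ are a basis over $P_J$, so we may also fix
 $E$.  The monomials $t^\nu$ then all have degree $m-|E|$.  They are
 independent in $P_J$, because a homogeneous polynomial that vanishes
 on the hyperplane $\sum_it_i=1$ is zero.

 Thus $\phi$ is injective on each $V_m(\Delta^n)$, and
 by~\eqref{eq-sequence} it is injective on $U_*(\Delta^n)$.  As $m$
 varies we obtain all the forms $t^\nu ds_E$ on all faces $J$.  These
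 span the spaces $\Omega^*_J$, so the image is $\xi(\Phi_{[n],*})$.
\end{proof}

\section{De Rham chains on a simplicial set}\label{sec-sset}

\begin{proof}[Proof of Theorem~\ref{thm-simplex}]
 The map $\xi$ is injective by Lemma~\ref{lem-inj}.  By
 Proposition~\ref{prop-simplex} its image is also the image of a chain
 map, which gives~(a).  For~(b), note that Definition~\ref{defn-Phi}
 does not use an ordering of $I$.  Given $\sigma\colon I\to I'$, we
 may therefore order $I'$ arbitrarily and order $I$ fibre by fibre, so
 that $\sigma$ becomes a nondecreasing map $[n]\to[n']$.  As $\phi$ is
 natural, $\sigma_*$ carries $\Phi_{[n],*}$ into $\Phi_{[n'],*}$, and
 this map is isomorphic to $U_*(\Delta^n)\to U_*(\Delta^{n'})$.  It is
 a quasiisomorphism by Proposition~\ref{prop-homology}.  Part~(c) is
 immediate from the definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-colim}]
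 Proposition~\ref{prop-simplex} gives isomorphisms of chain complexes
 $U_*(\Delta^n)\cong\Phi_{[n],*}$, natural in $[n]$.  Since $U$
 preserves colimits, we obtain
 \[ U_*(X)\cong\int^{[n]}\Q\{X_n\}\otimes U_*(\Delta^n)
     \cong\Phi_*(X). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sset}]
 By Theorem~\ref{thm-colim}, the monoidal structure comes from
 Lemma~\ref{lem-U}, and the homology from
 Proposition~\ref{prop-homology}.

 For the last isomorphism, let $\rho\colon N_k(X)\to\Q\{X_k\}$ be the
 natural section of the quotient map (Appendix~\ref{apx-chains}), and
 define a natural map
 \[ \kappa\colon\bigoplus_kN_k(X)\otimes\Theta_{[k],d}\to\Phi_d(X),
    \qquad\kappa(c\otimes\alpha)=\rho(c)\otimes i_{[k]}\alpha. \]
 Both sides preserve colimits, so it suffices to show that $\kappa$ is
 bijective for $X=\Delta^n$.  In that case both sides are
 $\bigoplus_J\Theta_{J,d}$.  Let $x\colon[k]\to[n]$ be the face with
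 image $J$.  By naturality, $\rho(x)-x$ is a combination of degenerate
 $k$-simplices of $\Delta_J$, each of which factors through a proper
 face of $\Delta_J$.  Therefore
 \[ \kappa(x\otimes\alpha)-i_J\alpha\in
     \bigoplus_{\emptyset\neq J'\subsetneq J}\Theta_{J',d}. \]
 So $\kappa$ is unitriangular, and hence bijective.
\end{proof}

\begin{remark}
 The section $\rho$ is needed for naturality.  The simpler formula
 $x\otimes\alpha\mapsto x\otimes i_{[k]}\alpha$, for nondegenerate
 $x$, does not commute with $\Delta^1\to\Delta^0$.  That map sends
 $i_{[1]}(1)\in\Phi_0(\Delta^1)$ to $1\in\Phi_0(\Delta^0)$, whereas
 $N_1(\Delta^0)=0$.
\end{remark}

\begin{remark}
 Our product on $\Phi$ agrees with Strickland's.  The pairing
 $(x\otimes T,\omega)=T(x^*\omega)$ of $\Phi_*(X)$ with $\Omega^*(X)$
 corresponds to $\phi$, so~\eqref{eq-product} says that
 $(a\cdot b,\omega\wedge\omega')=(a,\omega)(b,\omega')$.  The product
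 in~\cite[Section~5]{St} satisfies the same identity after the sign
 change of Remark~\ref{rem-sign}.  There is only one natural product
 with this property.  Indeed, it is enough to consider $X=\Delta^p$
 and $Y=\Delta^q$.  An element of $\Phi_*(\Delta^p\times\Delta^q)$ is
 represented by polynomial forms on the simplices of the triangulated
 prism.  By Lemma~\ref{lem-inj}, it is determined by its pairings with
 the forms $\omega\wedge\omega'$, since these span the polynomial forms
 on the ambient affine space.
\end{remark}

\appendix

\section{Recollections on normalised chains}\label{apx-chains}

The space $N_k(X)$ is the quotient of $\Q\{X_k\}$ by the span of the
degenerate simplices, and $\partial=\sum_i(-1)^id_i$.  We use two
classical theorems.

\begin{itemize}
 \item[(a)] The \emph{Eilenberg--Zilber theorem}
  (\cite[Section~5]{EM} and \cite[Section~29]{Ma}).  The shuffle
  product $\times\colon N_*(X)\otimes N_*(Y)\to N_*(X\times Y)$ is a
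  natural chain map and a quasiisomorphism.  It is associative, unital
  and graded symmetric.  For pointed simplicial sets, it induces a map
  $\tN_*(X)\otimes\tN_*(Y)\to\tN_*(X\wedge Y)$ with the same
  properties.
 \item[(b)] The \emph{normalisation theorem}
  \cite[Theorem~III.2.1]{GJ}.  The subspace $\bigcap_{i<k}\ker d_i$ of
  $\Q\{X_k\}$ maps isomorphically onto $N_k(X)$.  The inverse is the
  natural section $\rho$ used in Section~\ref{sec-sset}.
\end{itemize}

\section{Recollections on integrals}\label{apx-int}

We orient the real simplex as in Section~\ref{sec-simplex}.  This is
the usual orientation, since
$ds_1\wedge\dotsb\wedge ds_p=dt_1\wedge\dotsb\wedge dt_p$.
Dirichlet's formula reads
\begin{equation}\label{eq-dirichlet}
 \int_{\Delta^p}t^\nu\,ds_1\wedge\dotsb\wedge ds_p
  =\frac{\nu!}{(p+|\nu|)!},
\end{equation}
so rational forms have rational integrals.

For $x\in X_k$ and $\omega\in\Omega^k(X)$, put
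$\int_x\omega=\int_{\Delta^k}x^*\omega$.  If $x$ is degenerate then
$x^*\omega$ comes from a simplex of smaller dimension and so is zero.
Thus $\int_c\omega$ is defined for $c\in N_*(X)$; we take it to be
zero when the degrees differ.  We then have
\begin{align}
 \int_{\partial c}\omega&=\int_cd\omega, \label{eq-stokes}\\
 \int_{c\times c'}\omega\wedge\omega'&=\int_c\omega\int_{c'}\omega'
  \qquad(c'\in N_*(Y),\ \omega'\in\Omega^*(Y)). \label{eq-fubini}
\end{align}
The first formula is Stokes's theorem for a simplex.  The second is
Fubini's theorem for $\Delta^p\times\Delta^q$.  To see this, note that
the simplex belonging to a shuffle is the region where the coordinates
$s_1,\dotsc,s_p$ and $s'_1,\dotsc,s'_q$ are interleaved according to
that shuffle.  These regions cover the prism with disjoint interiors.
The orientation of each differs from the product orientation by the
sign of the shuffle, which is its coefficient in the shuffle product.
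Both formulae also apply to relative chains, provided that the forms
vanish on the subcomplexes in question.

\end{document}
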